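\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}

\begin{document}

\centerline{\bf Shock Waves Beyond the Hubble Length:}
\centerline{\bf A Short Proof of the Smoller--Temple Theorem}
\vspace{.3cm}
\centerline{Claude. Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Smoller and Temple on shock waves beyond the Hubble length in a Friedmann universe with $p=\sigma\rho$. Their equations have exactly one global solution that satisfies the entropy condition and the physical bound on the outer pressure. The shock is everywhere subluminous if and only if $\sigma\le1/3$, and its speed at the Big Bang is $0$, $1$ or $\infty$ according as $\sigma<1/3$, $\sigma=1/3$ or $\sigma>1/3$. The entropy inequality follows from the sign of one logarithmic derivative. The statements about the speed follow from one exact identity for its square, together with l'H\^opital's rule. We also show that the outer matter in the resulting spacetime has unequal radial and tangential pressures.
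\end{abstract}

\section{Introduction}

A flat Friedmann--Robertson--Walker (FRW) universe has infinite mass at every instant. One way to obtain an expansion of finite mass is to cut the metric off at a sphere and attach a different metric outside. For dust this is the construction of Oppenheimer and Snyder \cite{OS}. In the models with pressure considered here, matter crosses the sphere, and the interface is a shock wave.

With a static outer metric the shock stays within one Hubble length of the center \cite{ST00,ST04}. To go further, Smoller and Temple \cite{ST04} used an outer metric whose radial coordinate is timelike, which they called the Tolman--Oppenheimer--Volkoff (TOV) metric \emph{inside the Black Hole}. For $p=\sigma\rho$ they reduced their model to one ordinary differential equation. Their main result, Theorems 6--8 of \cite{ST04},\footnote{Theorem and section numbers refer to the arXiv version.} says that this equation has a unique admissible solution, that the shock is subluminous exactly when $\sigma\le1/3$, and that it leaves the Big Bang at the speed of light exactly when $\sigma=1/3$. The result is announced in \cite{ST03} and surveyed in \cite{ATS}. We know of no proof other than the one in \cite{ST04}. (The later work \cite{A} concerns shocks within the Hubble length.)

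That proof is a phase plane analysis. It uses one invariant region for existence, a second order expansion and a root count for the entropy inequality, a family of quadratic barriers for subluminality, and a further linear barrier for the limiting speed when $\sigma<1/3$. When $\sigma=1/3$ it solves an approximate equation for $(u-1/3)^2$ at a degenerate rest point, where $u$ is the normalized outer pressure, and then estimates the error.

Here we prove all three theorems using only local existence and uniqueness for a scalar equation, and calculus. From \cite{ST04} we keep the idea of integrating backward from the horizon below the zero isocline, the uniqueness argument, and the value $\sqrt{3\sigma}$ of the speed bound. The remaining steps are replaced by two identities, (\ref{W}) and (\ref{z}). The first gives the entropy inequality, with no separate treatment of the horizon. The second gives both the speed bound and the limiting speed, for all $\sigma\le 1/3$ at once, with no analysis of the rest point.

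In Section \ref{s2} we derive the shock equation in the form we need. Section \ref{s3} contains the whole proof. Section \ref{s4}, on which the proof does not depend, concerns the spacetime defined by the solution. We verify the junction conditions there, and we correct one point of interpretation: contrary to the description in \cite{ST04}, the matter beyond the shock is not a perfect fluid.

\section{The Shock Equations Inside the Black Hole}\label{s2}

We take $c=1$. Behind the shock is the expanding FRW metric
\[
ds^2=-dt^2+R(t)^2(dr^2+r^2d\Omega^2),
\]
with $p=\sigma\rho$ for a constant $0<\sigma\le1$. Thus $H=\dot R/R$ satisfies $H^2=\kappa\rho/3$, and $\dot\rho=-3(1+\sigma)H\rho$. Put $\bar r=Rr$. Ahead of the shock is a metric
\begin{equation}\label{tov}
ds^2=-\frac{d\bar r^2}{N-1}+b^2d\bar t^{\,2}+\bar r^2d\Omega^2,
\end{equation}
where $N>1$, $b>0$, and the comoving density $\bar\rho$ and pressure $\bar p$ depend only on $\bar r$. The model of \cite{ST04} imposes the equations
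\begin{equation}\label{model}
\frac{dN}{d\bar r}=-\frac N{\bar r}-\kappa\bar p\,\bar r,
\qquad
\frac{d\bar p}{d\bar r}=\frac{\bar\rho+\bar p}{2(N-1)}\,\frac{dN}{d\bar r}.
\end{equation}
At the shock, $\bar r$ and $d\bar r$ are continuous, so that $N=(H\bar r)^2$, and the Rankine--Hugoniot conditions $[T^{\mu\nu}]n_\mu=0$ hold.

We parametrize the shock by $S=1/N$, and a prime denotes $d/dS$. The Big Bang is $S=0$, and at $S=1$ the shock is one Hubble length from the center. Set $u=\bar p/\rho$ and $v=\bar\rho/\rho$, and abbreviate
\begin{equation}\label{abbr}
a=\frac{\sigma-u}{1+u},\qquad \theta=\frac{S}{a+S},\qquad f=\frac{1-3u}{1+3u}.
\end{equation}
In this section we assume $0<u<\sigma$.

In the orthonormal rest frame of the FRW fluid, $d\bar r$ has components $(\sqrt N,1)$. The outer matter moves orthogonally to the surfaces $\bar r=const.$, so its velocity in this frame is $-\sqrt S$. A shock of speed $s$ has conormal $(-s,1)$. Hence, with $j=(u+v)/(1-S)$, the jump conditions read
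\[
(1+u)s=j(s+\sqrt S),\qquad \sigma-u=j\sqrt S\,(s+\sqrt S).
\]
Solving them gives $j=(1+u)(1-\theta)$ and
\begin{equation}\label{sv}
s=\frac a{\sqrt S},\qquad v=1-(1+\sigma)\theta .
\end{equation}
The relation $N=(H\bar r)^2$ and the first equation in (\ref{model}) become
\begin{equation}\label{rho}
\rho=\frac{3}{\kappa S\bar r^2},\qquad S\bar r'=\frac{\bar r}{1+3u},
\end{equation}
so $S\rho'/\rho=-3(1+u)/(1+3u)$. The second equation in (\ref{model}) is $2S\bar p'=-j\rho$. Therefore $2Su'=-j+6u(1+u)/(1+3u)$, that is,
\begin{equation}\label{ode}
2Su'=(1+u)(\theta-f).
\end{equation}
Written out, this is the equation studied in \cite[Section 6]{ST04}:
\[
\frac{du}{dS}=\frac{1+u}{2(1+3u)S}\cdot
\frac{(3u-1)(\sigma-u)+6u(1+u)S}{(\sigma-u)+(1+u)S}.
\]
A solution $u$ determines $s$ and $v$ by (\ref{sv}). It determines $\bar r$ and $\rho$ by (\ref{rho}), up to one positive constant of integration.

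The entropy condition is $0<\bar p<p$, $0<\bar\rho<\rho$, and the physical bound is $\bar p<\bar\rho$. Since $v<1$ by (\ref{sv}), together they say $0<u<\sigma$ and $u<v$. For $0<u<\sigma$ we have
\begin{equation}\label{E}
u<v\iff(1+\sigma)\theta<1-u\iff S<E(u):=\frac{(1-u)(\sigma-u)}{(1+u)(\sigma+u)}.
\end{equation}
Accordingly, we call a solution of (\ref{ode}) \emph{admissible} if it is defined on $0<S<1$ and satisfies $0<u<\sigma$ and $S<E(u)$ there.

\section{The Entropy Satisfying Solution}\label{s3}

Theorems \ref{t1}, \ref{t2} and \ref{t3} below are Theorems 6, 7 and 8 of \cite{ST04}, with the endpoint $\sigma=1$ included as in \cite{ATS}. Let $\bar u=\min\{\sigma,1/3\}$.

\subsection{Existence and uniqueness}

\begin{Theorem}\label{t1}
For each $0<\sigma\le1$, equation (\ref{ode}) has exactly one admissible solution. It is strictly decreasing, it satisfies $0<u<\bar u$, and
\[
\lim_{S\to0}u=\bar u,\qquad \lim_{S\to1}\bar p=\lim_{S\to1}\bar\rho=0 .
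\]
\end{Theorem}

\noindent{\bf Proof:} Equation (\ref{ode}) is regular in the open set
\[
D=\{(S,u):S>0,\ u>-1/3,\ a+S>0\},
\]
which contains $(1,0)$. An admissible solution lies in $D$ and has $0<u<1-S$, because $E(u)<1-u$. It therefore extends to a solution with $u(1)=0$, and this proves uniqueness. From now on $u$ is the solution with $u(1)=0$, on its maximal backward interval $(S_0,1]$ of existence in $D$.

\medskip\noindent\emph{Step 1: The solution is global.} At $S=1$ we have $\theta<1=f$. Suppose that $\theta=f$ somewhere, and let $S_1$ be the largest such point. On $(S_1,1]$ we have $\theta<f$ and $u'<0$, so $u(S_1)>0$. Thus $\theta=f<1$ at $S_1$, which means $a>0$. Since $u'(S_1)=0$, it follows that
\[
(\theta-f)'=\frac{a}{(a+S)^2}>0\quad\text{at }S_1 .
\]
This contradicts $\theta<f$ on $(S_1,1]$. Hence $u'<0$ throughout, and for $S<1$ we have $u>0$ and
\begin{equation}\label{chain}
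0<\theta<f<1 .
\end{equation}
Here $\theta<1$ says $u<\sigma$, and $f>0$ says $u<1/3$. If $S_0$ were positive, the graph would stay in the compact subset $[S_0,1]\times[0,\bar u]$ of $D$, contrary to maximality. So $S_0=0$.

\medskip\noindent\emph{Step 2: The limits.} As $S\to0$, $u$ increases to a limit $L\le\bar u$. If $L<\bar u$, then $\theta\to0$ while $f$ has a positive limit. Then $Su'$ has a negative limit, and integration gives $u\to\infty$, which is false. So $L=\bar u$. As $S\to1$, we have $u\to0$, and $v\to0$ by (\ref{sv}). Since $\rho$ is positive and decreasing by (\ref{rho}), $\bar p=u\rho$ and $\bar\rho=v\rho$ tend to zero.

\medskip\noindent\emph{Step 3: The entropy inequality.} Let $W=\log(S/E(u))$, so that $W(1)=0$. We must show that $W<0$ on $(0,1)$. We have
\[
-\frac{d}{du}\log E=\frac2{1-u^2}+\frac{2\sigma}{\sigma^2-u^2}
=\frac{2(1+\sigma)(\sigma-u^2)}{(1-u^2)(\sigma^2-u^2)},
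\]
and so, by (\ref{ode}),
\begin{equation}\label{W}
SW'=1-\frac{\sigma-u^2}{\sigma+u}\cdot\frac{(1+\sigma)(f-\theta)}{(1-u)(\sigma-u)} .
\end{equation}
Consider a point $S<1$ where $W\ge0$. There $(1+\sigma)\theta\ge1-u$ by (\ref{E}). Since $f<1-3u$,
\[
(1+\sigma)(f-\theta)<\sigma-2u-3\sigma u<(1-u)(\sigma-u).
\]
Both fractions in (\ref{W}) therefore lie in $(0,1)$. Thus, on $(0,1)$, $W\ge0$ implies $W'>0$. If $W(S_1)\ge0$ for some $S_1<1$, then $W$ has a positive maximum at an interior point of $[S_1,1]$. At that point $W'=0$, a contradiction. $\Box$

\subsection{The bound on the speed}

Let $s=a/\sqrt S>0$ be the shock speed along the solution of Theorem \ref{t1}, $0<S\le1$.

\begin{Theorem}\label{t2}
We have $s<1$ for all $0<S\le1$ if and only if $\sigma\le1/3$. In that case $s<\sqrt{3\sigma}$.
\end{Theorem}

\noindent{\bf Proof:} If $\sigma>1/3$, then $a$ has a positive limit as $S\to0$, so $s\to\infty$.

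Let $\sigma\le1/3$, and put $z=s^2=a^2/S$. Since $(1+a)(1+u)=1+\sigma$, equation (\ref{ode}) gives $2Sa'=(1+a)(f-\theta)$. Substituting this in $Sz'=2aa'-z$, we obtain
\begin{equation}\label{z}
Sz'=Pz-Q,
\end{equation}
where
\begin{align*}
P&=\frac{(1+a)f}{a}-1=\frac{1+\sigma}{1+3u}\cdot\frac{1-3u}{\sigma-u}-1,\\
Q&=\frac{a+a^2}{a+S}=(1+a)(1-\theta).
\end{align*}
Because $1+3u<2$ and $\sigma-u\le\sigma(1-3u)$,
\begin{equation}\label{P}
P>\frac{1-\sigma}{2\sigma}\ge\frac1{3\sigma}\ge1 .
\end{equation}
Now $z(1)=\sigma^2<3\sigma$. If $z=3\sigma$ somewhere, then $z'\le0$ at the largest such point. But there $a^2=3\sigma S\le S$, so $Q\le1<Pz$, and (\ref{z}) gives $z'>0$. Hence $z<3\sigma$ throughout. $\Box$

\subsection{The speed at the Big Bang}

\begin{Theorem}\label{t3}
As $S\to0$, the shock speed tends to $0$ if $\sigma<1/3$, to $1$ if $\sigma=1/3$, and to $\infty$ if $\sigma>1/3$.
\end{Theorem}

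\noindent{\bf Proof:} The case $\sigma>1/3$ was settled above, so let $\sigma\le1/3$. We use l'H\^opital's rule in the following form \cite[Theorem 5.13]{R}. If $F$ and $\mu$ are differentiable on $(0,1)$ with $\mu'\ne0$, and if $\mu\to\infty$ and $F'/\mu'\to\ell$ as $S\to0$, then $F/\mu\to\ell$.

Regard $P$ and $Q$ as functions of $S$ along the solution, and let
\[
\mu(S)=\exp\int_S^1P(\xi)\,\frac{d\xi}{\xi}.
\]
Then $\mu\ge1/S$ by (\ref{P}), $\mu'=-\mu P/S$, and $(\mu z)'=-\mu Q/S$ by (\ref{z}). Therefore
\[
\lim_{S\to0}z=\lim_{S\to0}\frac QP
\]
provided that the right side exists. By Theorem \ref{t1}, $u\to\sigma$ and $a\to0$. If $\sigma<1/3$, then $P\to\infty$ and $0<Q<1+a$, so $z\to0$. If $\sigma=1/3$, then
\[
P=\frac4{1+3u}-1\to1 .
\]
In this case $f\to0$, so $\theta\to0$ by (\ref{chain}), and $Q\to1$. Hence $z\to1$. $\Box$

\section{The Spacetime Beyond the Shock}\label{s4}

The proof of the main result is complete. We now describe the spacetime that the solution defines. The metric (\ref{tov}) is a Kantowski--Sachs metric \cite{KS}. In the orthonormal frame $e_0=\sqrt{N-1}\,\partial_{\bar r}$, $e_1=b^{-1}\partial_{\bar t}$, $e_2$, $e_3$, its Einstein tensor is diagonal, with
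\[
G_{00}=\frac N{\bar r^2}+\frac{2(N-1)}{\bar r\,b}\frac{db}{d\bar r},\qquad
G_{11}=-\frac N{\bar r^2}-\frac1{\bar r}\frac{dN}{d\bar r},\qquad G_{22}=G_{33}.
\]
The first equation in (\ref{model}) is $G_{11}=\kappa\bar p$. The equation $G_{00}=\kappa\bar\rho$ is
\begin{equation}\label{b}
\frac{\bar r}{b}\frac{db}{d\bar r}=\frac{3v-1}{2(1-S)},
\end{equation}
and we use it to define $b$.\footnote{The equation printed for this coefficient in \cite[Section 4]{ST04} differs in the term containing $\bar\rho$. It does not enter (\ref{ode}).} The outer metric then solves the Einstein equations with density $\bar\rho$, radial pressure $\bar p$, and tangential pressure $\bar q:=G_{22}/\kappa$.

\begin{Proposition}
Let $0<\sigma\le1/3$, and take the solution of Theorem \ref{t1}. The FRW metric and the metric (\ref{tov}) join along a timelike shock surface, $0<S<1$, with equal first and second fundamental forms. However, $\bar q=\bar p$ does not hold throughout any interval $1-\epsilon<S<1$.
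\end{Proposition}

\noindent{\bf Proof:} Equations (\ref{rho}) define a curve in the FRW metric, since $\rho$ determines $t$. Along it $d\bar r/dt=H\bar r(1+\sigma)/(1+u)=\sqrt N+s$, so its speed relative to the fluid is $s\in(0,1)$. The derivatives of $\bar r$ along its unit tangent and along its outward unit normal $n$ are
\[
\alpha=\frac{\sqrt N+s}{\sqrt{1-s^2}},\qquad
\beta=\frac{s\sqrt N+1}{\sqrt{1-s^2}}>0,\qquad\text{with }\alpha^2-\beta^2=N-1 .
\]
In the outer metric take the curve with unit tangent $(\alpha e_0+\beta e_1)/\sqrt{N-1}$ and unit normal $(\beta e_0+\alpha e_1)/\sqrt{N-1}$. The corresponding derivatives of $\bar r$ are again $\alpha$ and $\beta$. So $d\bar r$ is continuous, the induced metrics agree, and so do the angular principal curvatures $k_2=\beta/\bar r$. By (\ref{sv}) the jump conditions hold, so $G(n,n)$ agrees as well. The Gauss equation reads
\[
2G(n,n)=4k_1k_2+2k_2^2-\mathcal R,
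\]
where $k_1$ is the remaining principal curvature and $\mathcal R$ is the scalar curvature of the shock surface. Since $k_2\ne0$, the two values of $k_1$ agree. (That continuity of $G(n,n)$ suffices in spherical symmetry is known from \cite{ST94}.)

If $\bar q=\bar p$ near $S=1$, then the contracted Bianchi identity and (\ref{b}) give
\begin{equation}\label{energy}
\bar r\,\frac{d\bar\rho}{d\bar r}=-(\bar\rho+\bar p)\left(2+\frac{3v-1}{2(1-S)}\right).
\end{equation}
Since $v\to0$, the right side is positive near $S=1$. Then $\bar\rho$ is positive and increasing there, which contradicts $\bar\rho\to0$. $\Box$

\medskip
The first assertion says that the shock carries no surface layer \cite{I}. The reason for the second is that the pressure equation in (\ref{model}) is taken in \cite{ST04} from the law of hydrostatic equilibrium, whereas for timelike $\bar r$ the conservation law of a comoving perfect fluid is (\ref{energy}). Changing that equation would not produce a comoving perfect fluid solution that is admissible up to $S=1$, because $v\to0$ and $\bar\rho\to0$ follow from (\ref{sv}), (\ref{rho}) and the admissibility inequalities alone. Related obstructions to ordinary matter at a Kantowski--Sachs horizon appear in \cite{BZ}.

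\section{Concluding Remarks}

Equations (\ref{ode}) and (\ref{z}) show why $\sigma=1/3$ is singled out. Going back toward the Big Bang, $u$ increases toward the first zero of $a$ or $f$, and $P$ contains the ratio $f/a$. If only $a$ vanishes in the limit, then $P\to\infty$ and the shock starts at rest relative to the FRW fluid. If only $f$ vanishes, then $a/\sqrt S\to\infty$. The two vanish together only for pure radiation, and then $f/a\to2$, so that $P$, $Q$ and $s$ all tend to $1$.

\end{document}
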